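\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\bJ}{\mathbf J}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Part}[1]{\medskip\noindent{\bf Part (#1)}\ }
\newcommand{\Step}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\Rem}[1]{\medskip\noindent{\bf Remark#1.}\ }

\begin{document}
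\title{\bf Large deviations and condensation in\\ random neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} We prove the large deviation principle for the empirical measure and the correlation kernel of a neural network with independent Gaussian couplings, on any finite time interval. The activation is an arbitrary Lipschitz function and the noise may be absent, so that the deterministic model of Sompolinsky, Crisanti and Sommers is covered. The relative entropy formula proposed for the rate function in the physics literature is correct for sublinear activations. For activations of linear growth, such as the rectifier, it can fail. We compute the missing term, which describes a vanishing fraction of neurons carrying a finite part of the activity.
\end{quote}

\tableofcontents

\section{Introduction}

We consider $N$ neurons whose potentials evolve on a time interval $[0,T]$ according to
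\begin{equation}\label{net}
\dot x_j=b(x_j)+\frac{\beta}{\sqrt N}\sum_{i=1}^NJ_{ji}\,\varphi(x_i)+\dot w_j .
\end{equation}
The couplings $J_{ji}$ are independent standard Gaussian variables, the pairs $(x_j(0),w_j)$ of initial values and noises are i.i.d., and $b,\varphi$ are Lipschitz functions. The choice $b(z)=-z$, $\varphi=\tanh$, $w_j=0$ is the model of Sompolinsky, Crisanti and Sommers~\cite{SCS}. For large $N$, a typical neuron feels the others as a Gaussian field whose covariance is the kernel
\[
K_N(t,s)=\frac{\beta^2}N\sum_j\varphi(x_j(t))\,\varphi(x_j(s)).
\]
Our aim is to find the exponential cost of all deviations from this mean field picture, both for $K_N$ and for the empirical measure $\nu_N$ of the trajectories. The main results are formulated for an abstract causal neuron and then specialized to~\eqref{net}.

The subject goes back to Ben Arous and Guionnet~\cite{BG}, who proved the large deviation principle (LDP) for bounded spins driven by white noise, under a smallness condition on $\beta^2T$. Their rate function is the relative entropy
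\begin{equation}\label{KL}
H_0(\nu)=\Ent(\nu|P_{K_\nu}),
\end{equation}
where $K_\nu$ is the kernel computed from $\nu$, and $P_K$ is the law of one neuron in a Gaussian field of covariance $K$. Guionnet~\cite{Gu} obtained the law of large numbers without the smallness condition. Neural networks were treated in~\cite{MS,CT}, and an LDP with no restriction on $T$ is given in~\cite{FMT}; for the universality of the mean field limit see~\cite{DLZ,FT,AH,To}. These large deviation results assume bounded outputs. They also need a non-degenerate noise, since they start from the density of the network with respect to the uncoupled system. The preprint~\cite{MSV} admits unbounded $\varphi$, still with noise, and approaches the law of large numbers through a functional of type~\eqref{KL}. By field theoretic methods, van Meegen, K\"uhn and Helias~\cite{MKH} arrived at~\eqref{KL} for general activations and applied it both with and without noise. As far as we know, two questions have remained open. Does~\eqref{KL} govern the noiseless network, even for $\varphi=\tanh$? And what is the rate function when $\varphi$ grows linearly?

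We answer both. The LDP holds for all Lipschitz $b$ and $\varphi$, with or without noise, and its rate function is
\begin{equation}\label{Hintro}
H(\nu)=\inf_K\bigl(\Ent(\nu|P_K)+C_K(K-K_\nu)\bigr),
\end{equation}
where $C_K$ is the support function of the domain on which the generating function of the kernel is finite. If $\varphi(z)=o(|z|)$, then $H=H_0$. With white noise this growth condition is also necessary. For the noiseless network with $\varphi(z)=\max(z,0)$ there are measures with $H<\infty$ and $H_0=\infty$.

The idea behind~\eqref{Hintro} comes from the work of Jak\v si\'c, Pillet and Shirikyan~\cite{JPS} on Gaussian dynamical systems; see also~\cite{BD,BGR}. There, entropy production is an unbounded quadratic form of a Gaussian field, and its generating function is finite only on an interval. The global rate function is the Legendre transform over that interval, and the deviations which no interior tilt can produce have a linear cost, read off from the endpoints. The kernel $K_N$ is an observable of the same kind. The interval becomes a convex set of operators, which itself depends on $K$, and the linear pieces become the term $C_K$. Terms of this type are also known for independent variables~\cite{LN}, and unbounded activations in feed-forward networks are studied in~\cite{Vo}. We take the time discretization and the Gaussian integration over the couplings from~\cite{BG,MS}.

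The main new difficulty is that, unlike in~\cite{JPS}, the covariances have no positive lower bound. Without noise, $P_K$ and $P_{K'}$ may be mutually singular for $K'$ arbitrarily close to $K$, so a trial measure which is only approximately self-consistent gives no lower bound. We restore exact self-consistency by weakening the couplings slightly and adding a small noise, whose covariance is found by a fixed point argument.

Sections~\ref{s-model} and~\ref{s-gen} introduce the abstract network and its generating functional. The LDP is stated in Section~\ref{s-ldp} and compared with~\eqref{KL} in Section~\ref{s-KL}. Section~\ref{s-ex} contains two examples, and Section~\ref{s-proofs} the proofs. All our large deviation principles are annealed, that is, probabilities are averaged over the couplings. Symmetric and non-Gaussian couplings are not considered.

\section{The model and results}

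\subsection{Random networks}\label{s-model}

Fix $T>0$ and $d\ge1$, and let $\cH=L^2([0,T];\R^d)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write $\cT$ for the Banach space of self-adjoint trace class operators on $\cH$, $\|\cdot\|_1$ for its norm, and $\cT_+$ for its positive cone. Its dual is the space $\cB$ of bounded self-adjoint operators. We set $u\otimes u=(u,\cdot)u$ and denote by $\gamma_K$ the centered Gaussian measure on $\cH$ with covariance $K\in\cT_+$. The set $\cP(X)$ of probability measures on a Polish space $X$ carries the bounded Lipschitz metric, which induces weak convergence. Relative entropy is taken non-negative: $\Ent(\mu|Q)=\mu(\log\frac{\dd\mu}{\dd Q})$ if $\mu\ll Q$, and $+\infty$ otherwise.

A neuron is described by a Polish space $\Xi$, a measure $\pi\in\cP(\Xi)$, and a continuous map $S:\Omega\to\cH$, where $\Omega=\Xi\times\cH$. The variable $\xi\in\Xi$ collects the initial state and the noise, $h\in\cH$ is the field received by the neuron, and $S(\xi,h)$ is its output. Our first hypothesis expresses causality.
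\begin{quote}
{\bf (N1)} There is $L>0$ such that, for all $\xi,h,h'$ and almost all $t$,
\[
|S(\xi,h)(t)-S(\xi,h')(t)|\le L\int_0^t|h(s)-h'(s)|\,\dd s.
\]
\end{quote}
The second one gives some regularity in time.
\begin{quote}
{\bf (N2)} There are a Hilbert space $\cV$, compactly embedded in $\cH$ with $\|\cdot\|\le\|\cdot\|_\cV$, and a measurable $\theta:\Xi\to[0,\infty]$ with $\pi(\e^{c\theta^2})<\infty$ for some $c>0$, such that
\[
\|S(\xi,h)\|_\cV\le L\|h\|+\theta(\xi).
\]
\end{quote}
Let $\xi_1,\dots,\xi_N$ be independent with law $\pi$, and independent of the standard Gaussian variables $J_{ji}$. Their joint law is denoted by $\PP$. The network is the system
\begin{equation}\label{abs}
h_j=\frac1{\sqrt N}\sum_{i=1}^NJ_{ji}\,S(\xi_i,h_i),\qquad j=1,\dots,N.
\end{equation}
For $\mu\in\cP(\Omega)$ with $\mu(\|S\|^2)<\infty$, put $K_\mu=\int S\otimes S\,\dd\mu\in\cT_+$. The empirical measure and the order parameter are
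\[
\mu_N=\frac1N\sum_j\delta_{(\xi_j,h_j)},\qquad K_N=K_{\mu_N}.
\]
The pair $Z_N=(\mu_N,K_N)$ takes values in $\cP(\Omega)\times\cT_+$, which we endow with the sum of the two metrics.

\begin{proposition}\label{p-basic}
Assume {\rm(N1)} and {\rm(N2)}.
\begin{enumerate}[\rm(1)]
\item System~\eqref{abs} has a unique solution in $\cH^N$.
\item For each $\ell>0$ there is a compact set which contains $Z_N$ with probability at least $1-\e^{-\ell N}$ for all large $N$.
\end{enumerate}
\end{proposition}

\subsection{The generating functional}\label{s-gen}

For $K\in\cT_+$, the measure $Q_K=\pi\otimes\gamma_K$ describes one neuron in a Gaussian field of covariance $K$. For $\psi\in C_b(\Omega)$ and $\lambda\in\cB$ we set
\[
e_K(\psi,\lambda)=\log Q_K\bigl(\e^{\psi+(S,\lambda S)}\bigr),\qquad
\cD_K=\{\lambda\in\cB\mid e_K(0,\lambda)<\infty\},
\]
and
\begin{equation}\label{defI}
I(\mu,K)=\sup_{\psi\in C_b(\Omega),\,\lambda\in\cD_K}\bigl(\mu(\psi)+\tr(\lambda K)-e_K(\psi,\lambda)\bigr).
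\end{equation}
Note that $K$ enters twice, as the argument of the Legendre transform and as the covariance of the field. The support function of $\cD_K$ is
\[
C_K(\Delta)=\sup_{\lambda\in\cD_K}\tr(\lambda\Delta),\qquad\Delta\in\cT.
\]

\begin{proposition}\label{p-I}
Assume {\rm(N1)} and {\rm(N2)}.
\begin{enumerate}[\rm(1)]
\item There is $c_0>0$ such that $\cD_K$ contains every $\lambda\le c_K:=c_0/(1+\tr K)$. Consequently, $C_K(\Delta)=\infty$ unless $\Delta\ge0$, and $C_K(\Delta)\ge c_K\|\Delta\|_1$.
\item If $\Ent(\mu|Q_K)=\infty$, then $I(\mu,K)=\infty$. Otherwise $K_\mu$ is defined and
\begin{equation}\label{split}
I(\mu,K)=\Ent(\mu|Q_K)+C_K(K-K_\mu).
\end{equation}
\item If $I(\mu,K)<\infty$, there are $\rho_m\in\cP(\Omega)$ such that $(\rho_m,K_{\rho_m})\to(\mu,K)$ and $\Ent(\rho_m|Q_K)\to I(\mu,K)$.
\end{enumerate}
\end{proposition}

We call $K-K_\mu$ the {\it condensate}. It is the part of the order parameter that the weak limit of the empirical measures does not see.

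\subsection{Fluctuations of the empirical measure and the order parameter}\label{s-ldp}

Throughout, the LDP has speed $N$, and a rate function is called good if its level sets are compact.

\begin{theorem}\label{t-main}
Assume {\rm(N1)} and {\rm(N2)}.
\begin{enumerate}[\rm(1)]
\item The pair $Z_N$ satisfies the LDP with the good rate function $I$. That is, for every Borel set $F\subset\cP(\Omega)\times\cT_+$,
\[
-\inf_{F^\circ}I\le\liminf_{N\to\infty}\frac1N\log\PP(Z_N\in F)\le\limsup_{N\to\infty}\frac1N\log\PP(Z_N\in F)\le-\inf_{\overline F}I.
\]
\item The order parameter $K_N$ satisfies the LDP with the good rate function
\[
I^\circ(K)=\sup_{\lambda\in\cD_K}\bigl(\tr(\lambda K)-e_K(0,\lambda)\bigr).
\]
\item The equation $K=K_{Q_K}$ has exactly one solution $K_*$, and $(Q_{K_*},K_*)$ is the only zero of $I$. In particular, $Z_N$ leaves any neighborhood of this point with exponentially small probability.
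\end{enumerate}
\end{theorem}

\Rem{ 1} Nothing is assumed about the presence or the nature of the noise. The measure $\pi$ may be a point mass.

\Rem{ 2} Taking $d>1$ covers several copies of a network driven by the same couplings. It also covers networks with $d$ populations, if the population of a neuron is included in $\xi$: each neuron reads one component of its field and weights the components of its output.

\subsection{The relative entropy formula}\label{s-KL}

We return to~\eqref{net}. Let $d=1$, $\Xi=\R\times C([0,T])$ and $\xi=(x_0,w)$. Let $x=\Phi(\xi,h)$ be the solution of
\begin{equation}\label{neuron}
x(t)=x_0+\int_0^t\bigl(b(x(s))+h(s)\bigr)\dd s+w(t),
\end{equation}
and put $S=\beta\varphi(x)$ with $\beta>0$.
\begin{quote}
{\bf (N3)} The functions $b$ and $\varphi$ are Lipschitz, and $\exp\bigl(c\,x_0^2+c\|w\|_{C^{1/3}}^2\bigr)$ is $\pi$-integrable for some $c>0$.
\end{quote}
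This allows $w=0$ and, by Fernique's theorem, Brownian noise. Gronwall's lemma shows that $\Phi:\Omega\to C([0,T])$ is Lipschitz, that (N1) holds, and that $\|\varphi(x)\|_{C^{1/3}}\le C(1+|x_0|+\|w\|_{C^{1/3}}+\|h\|)$. Hence (N2) holds with the Sobolev space $\cV=H^{1/4}(0,T)$.

Let $\nu_N$ and $P_K$ be the images of $\mu_N$ and $Q_K$ under $\Phi$, and let $K_\nu=\beta^2\int\varphi(x)\otimes\varphi(x)\,\dd\nu$. The functions $H_0$ and $H$ on $\cP(C([0,T]))$ are defined by~\eqref{KL} and~\eqref{Hintro}, and are set to $+\infty$ if $\nu(\|\varphi(x)\|^2)=\infty$. Clearly $H\le H_0$.

\begin{theorem}\label{t-net}
Assume {\rm(N3)}.
\begin{enumerate}[\rm(1)]
\item The measures $\nu_N$ satisfy the LDP with the good rate function $H$.
\item If $\varphi(z)=o(|z|)$ as $|z|\to\infty$, then $H=H_0$.
\item Suppose that $\pi$ is Gaussian, possibly degenerate, and that $b(rz)/r\to b_\infty(z)$ and $\varphi(rz)/r\to\varphi_\infty(z)$ for all $z$ as $r\to+\infty$. For $y\in\Omega$, let $s_y$ be the output computed with $b_\infty,\varphi_\infty$ in place of $b,\varphi$. Let $\|\cdot\|_K$ be the Cameron--Martin norm of $Q_K$ and $\mathbb B_K$ its unit ball. Then
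\begin{equation}\label{profiles}
C_K(\Delta)=\inf\Bigl\{\frac12\int\|y\|_K^2\,\mathfrak m(\dd y)\Bigm|\int s_y\otimes s_y\,\mathfrak m(\dd y)=\Delta\Bigr\},
\end{equation}
where $\mathfrak m$ runs over the finite measures on $\mathbb B_K$.
\end{enumerate}
\end{theorem}

\Rem{} Parts (1) and (2) establish~\eqref{KL} for the noiseless network of~\cite{SCS}. Part (3) gives the meaning of the condensate. If a fraction $r^{-2}$ of the neurons has data close to $ry$, with $r$ large, the empirical measure hardly changes. The order parameter, however, is shifted by $s_y\otimes s_y$, at a cost $\frac12\|y\|_K^2$, and this shift is felt by all the other neurons.

\medskip
For white noise we can say exactly when~\eqref{KL} is correct. Any positive intensity reduces to the following case by rescaling $x$.
\begin{quote}
{\bf (N4)} Under $\pi$, the path $w$ is a standard Brownian motion independent of $x_0$.
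\end{quote}

\begin{theorem}\label{t-white}
Assume {\rm(N3)} and {\rm(N4)}.
\begin{enumerate}[\rm(1)]
\item There is $\delta_*>0$ such that $H(\nu)=H_0(\nu)$ whenever $H(\nu)\le\delta_*$.
\item If $\varphi(z)/z$ does not tend to zero as $|z|\to\infty$, then $H_0-H$ is unbounded on the set where $H$ is finite. Thus $H=H_0$ if and only if $\varphi(z)=o(|z|)$.
\end{enumerate}
\end{theorem}

\section{Examples}\label{s-ex}

\subsection{Linear network}

Let $b(z)=-z$ and $\varphi(z)=z$, and let $\pi$ be a centered Gaussian measure satisfying (N3). Put $(Gh)(t)=\int_0^t\e^{s-t}h(s)\dd s$. Under $Q_K$ the output is Gaussian, with covariance $\Gamma_K=\Gamma_0+\beta^2GKG^*$, where $\Gamma_0$ is the covariance of $S(\xi,0)$. Hence
\[
\cD_K=\bigl\{\lambda\bigm|2\Gamma_K^{1/2}\lambda\Gamma_K^{1/2}<1\bigr\},\qquad
e_K(0,\lambda)=-\tfrac12\log\det\bigl(1-2\Gamma_K^{1/2}\lambda\Gamma_K^{1/2}\bigr).
\]
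These are operator versions of the positivity condition and the determinant of~\cite{JPS}. The profiles $s_y$, $y\in\mathbb B_K$, fill the image of the unit ball of $\cH$ under $\Gamma_K^{1/2}$. Therefore~\eqref{profiles} becomes
\[
C_K(\Delta)=\inf\bigl\{\tfrac12\tr X\bigm|X\in\cT_+,\ \Gamma_K^{1/2}X\Gamma_K^{1/2}=\Delta\bigr\}.
\]

\subsection{Noiseless rectifier network}

Let $b(z)=-z$, $\varphi(z)=\max(z,0)$ and $w=0$, and let $x_0$ be standard Gaussian. Put $u(t)=\e^{-t}$. For $v>0$, let $\nu^v$ be the law of
\[
x(t)=-\e^{-t}\bigl(|g_0|+\sqrt v\,|g_1|\,t\bigr),
\]
where $g_0,g_1$ are independent standard Gaussian variables. These trajectories are negative, so $K_{\nu^v}=0$. Since $P_0$ is carried by the multiples of $u$, we get $H_0(\nu^v)=\infty$.

To compute $H$, note that $x$ determines $x_0$ and the field $h=\dot x+x=-\sqrt v\,|g_1|u$. A centered Gaussian measure charges the line $\R u$ only if it is carried by it. So $\Ent(\nu^v|P_K)$ is finite only for $K=k\,u\otimes u$ with $k>0$, and then
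\[
\Ent(\nu^v|P_K)=\log4+\frac12\Bigl(\frac vk-1-\log\frac vk\Bigr).
\]
For this $K$, the Cameron--Martin vectors are $y=((y_0,0),\sqrt k\,y_1u)$, with $\|y\|_K^2=y_0^2+y_1^2$ and
\[
s_y(t)=\beta\e^{-t}\max\bigl(y_0+\sqrt k\,y_1t,0\bigr).
\]
This is a non-zero multiple of $u$ only if $y_1=0$ and $y_0>0$. Hence~\eqref{profiles} gives $C_K(K)=k/2\beta^2$, and
\[
H(\nu^v)=\log4+\frac12\min_{k>0}\Bigl(\frac vk-1-\log\frac vk+\frac k{\beta^2}\Bigr)<\infty=H_0(\nu^v).
\]
The event behind this formula is simple. One neuron starts at $\sqrt{Nk}/\beta$ and all its outgoing couplings are negative, while the other neurons start below the threshold.

\section{Proofs}\label{sec-proofs}\label{s-proofs}

We shall use the Gibbs variational principle in the following form. If $f$ is integrable for every $\rho$ with $\Ent(\rho|Q)<\infty$, then
\begin{equation}\label{gibbs}
\log Q(\e^f)=\sup\bigl\{\rho(f)-\Ent(\rho|Q)\bigm|\Ent(\rho|Q)<\infty\bigr\},
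\end{equation}
the value $+\infty$ being allowed. Dually, $\Ent(\rho|Q)$ is the supremum of $\rho(\psi)-\log Q(\e^\psi)$ over $\psi\in C_b$, and its level sets are compact~\cite[Section~6.2]{DZ}.

\subsection{An auxiliary lemma}

For $\Lambda\ge0$, let $\|u\|_\Lambda^2=\int_0^T\e^{-2\Lambda t}|u(t)|^2\dd t$.

\begin{lemma}\label{l-aux}
Assume {\rm(N1)} and {\rm(N2)}.
\begin{enumerate}[\rm(1)]
\item We have $\|S(\xi,h)-S(\xi,h')\|\le LT\|h-h'\|$ and, for $\Lambda>0$,
\[
\|S(\xi,h)-S(\xi,h')\|_\Lambda\le\frac L\Lambda\|h-h'\|_\Lambda.
\]
\item If $\zeta$ is a centered Gaussian vector in $\cH$ with $\E\|\zeta\|^2\le\tau$, then $\E\,\e^{\|\zeta\|^2/4\tau}\le\e^{1/2}$. Moreover, there is $c_0>0$ such that $\|h\|^2$ and $\|S\|^2$ have exponential moments under every $Q_K$, with
\[
Q_K\bigl(\e^{c_0\|S\|^2/(1+\tr K)}\bigr)<\infty.
\]
\item If $p\lambda\in\cD_K$ for some $p>1$, then $\cT_+\ni\Sigma\mapsto e_\Sigma(\psi,\lambda)$ is continuous at $K$.
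\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}

\Part1 Apply to (N1) the Cauchy--Schwarz inequality and Young's inequality for convolution with $\e^{-\Lambda t}$, respectively.

\Part2 If $k_i$ are the eigenvalues of the covariance, the expectation is $\prod_i(1-k_i/2\tau)^{-1/2}$, and $-\log(1-x)\le2x$ on $[0,\frac12]$. The second claim follows from $\|S\|^2\le2L^2\|h\|^2+2\theta^2$, with $c_0=\min(c/2,1/8L^2)$.

\Part3 Let $g$ be a white noise on $\cH$ independent of $\xi$, and put $h=K^{1/2}g$, $h'=\Sigma^{1/2}g$. The Powers--St\o rmer inequality~\cite{PS} gives
\[
\E\|h-h'\|^2=\tr\bigl(K^{1/2}-\Sigma^{1/2}\bigr)^2\le\|K-\Sigma\|_1.
\]
Let $\sigma=S(\xi,h)$ and $\sigma'=S(\xi,h')$. As $\Sigma\to K$, the variable $\psi(\xi,h')+(\sigma',\lambda\sigma')$ converges in probability to $\psi(\xi,h)+(\sigma,\lambda\sigma)$. It remains to check uniform integrability of its exponential. By Part (1), for each $a>0$,
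\[
(\sigma',\lambda\sigma')\le(\sigma,\lambda\sigma)+a\|\sigma\|^2+C_a\|h-h'\|^2.
\]
Fix $q\in(1,p)$ and define $r$ by $q/p+2/r=1$. H\"older's inequality yields
\[
\E\,\e^{q(\sigma',\lambda\sigma')}\le\bigl(\E\,\e^{p(\sigma,\lambda\sigma)}\bigr)^{q/p}\bigl(\E\,\e^{qra\|\sigma\|^2}\bigr)^{1/r}\bigl(\E\,\e^{qrC_a\|h-h'\|^2}\bigr)^{1/r}.
\]
By Part (2), the second factor is finite if $a$ is small, and the third is then bounded for $\Sigma$ near $K$.\qed

\subsection{Proof of Proposition~\ref{p-basic}}

For $u\in\cH^N$ we write $[u]^2=N^{-1}\sum_j\|u_j\|^2$, and define $[u]_\Lambda$ and $[u]_\cV$ similarly. Let $\bJ=N^{-1/2}(J_{ji})$. In each of these Hilbert norms, $\bJ$ acts with its matrix norm $\|\bJ\|$. Maps such as $S$ act on $N$-tuples coordinatewise.

\Part1 Suppose that $\|\bJ\|\le R$, and let $S'$ be any map satisfying (N1). By Lemma~\ref{l-aux}~(1) with $\Lambda=2RL$, the map $u\mapsto\bJ S'(\xi,u)+r$ is a $\frac12$-contraction for $[\,\cdot\,]_\Lambda$. It has a unique fixed point, and the fixed points $u,u'$ corresponding to $r,r'\in\cH^N$ satisfy
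\begin{equation}\label{stab}
[u-u']\le2\e^{2RLT}[r-r'].
\end{equation}
Taking $S'=S$ and $r=0$ proves the claim.

\Part2 Let
\[
\cG_R=\Bigl\{\|\bJ\|\le R,\ N^{-1}\textstyle\sum_j\theta(\xi_j)^2\le R^2\Bigr\}.
\]
We have $\PP(\|\bJ\|>2+t)\le\e^{-Nt^2/2}$; see~\cite[Theorem~II.13]{DaS}. Together with (N2) and Chebyshev's inequality, this shows that for each $\ell$ there is $R$ such that $\PP(\cG_R^c)\le\e^{-\ell N}$ for all $N$.

Let $\sigma=S(\xi,h)$, where $h$ solves~\eqref{abs}. The vector $0$ is the fixed point for $r'=-\bJ S(\xi,0)$, so~\eqref{stab} bounds $[h]$ on $\cG_R$. Using (N2) and $h=\bJ\sigma$, we obtain a constant $C_R$ such that
\begin{equation}\label{apriori}
[\sigma]_\cV\le C_R,\qquad[h]_\cV\le C_R\qquad\text{on }\cG_R.
\end{equation}
The first bound puts $K_N$ in $C_R^2$ times the closed convex hull of $\{u\otimes u\mid\|u\|_\cV\le1\}$, which is compact in $\cT$. The second puts the $\cH$-marginal of $\mu_N$ in a fixed tight set. The $\Xi$-marginal is the empirical measure of i.i.d.\ variables and is exponentially tight~\cite[Lemma~6.2.6]{DZ}.\qed

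\subsection{Proof of Proposition~\ref{p-I}}

\Part1 The first claim is Lemma~\ref{l-aux}~(2). For the others, take $\lambda=-t\,u\otimes u$ with $t\to\infty$, and $\lambda=c_K$.

\Part2 Taking $\lambda=0$ in~\eqref{defI} gives $I(\mu,K)\ge\Ent(\mu|Q_K)$. Suppose that this entropy is finite. By Lemma~\ref{l-aux}~(2) and the entropy inequality, $\mu(\|S\|^2+\|h\|^2)<\infty$. Relation~\eqref{gibbs} with $f=\psi+(S,\lambda S)$ gives the inequality $\le$ in~\eqref{split}.

Conversely, let $\lambda\in\cD_K$, let $f=(S,\lambda S)$, and let $f_m$ be $f$ truncated to $[-m,m]$. Insert $(\psi-f_m,\lambda)$ in~\eqref{defI}. Since $\e^{f-f_m}\le1+\e^f$, dominated convergence gives
\[
I(\mu,K)\ge\mu(\psi)-\log Q_K(\e^\psi)+\tr\bigl(\lambda(K-K_\mu)\bigr).
\]
It remains to take the supremum over $\psi$ and $\lambda$.

\Part3 Keep $Q_K$ fixed. Consider the product of $\cT$ with the space of finite signed measures on $\Omega$, the latter carrying the topology induced by $C_b(\Omega)$. Define $F(\rho,K')=\Ent(\rho|Q_K)$ if $\rho$ is a probability measure of finite entropy and $K'=K_\rho$, and $F=\infty$ otherwise. This function is convex and non-negative, and by~\eqref{gibbs} its Legendre transform is $e_K$. Thus $I(\mu,K)=F^{**}(\mu,K)$. By the Fenchel--Moreau theorem, $F^{**}$ is the lower semicontinuous envelope of $F$. Since $\cP(\Omega)\times\cT_+$ is metrizable, the claim follows.\qed

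\subsection{Approximating networks}

Let $t_k=kT/n$, and let $\cH_n\subset\cH$ be the $nd$-dimensional space of functions that are constant on each $[t_k,t_{k+1})$. Define $\Pi=\Pi_n:\cH\to\cH_n$ as follows: $\Pi u$ vanishes on $[0,t_1)$ and, for $k\ge1$, its value on $[t_k,t_{k+1})$ is the mean of $u$ over $[t_{k-1},t_k)$. Because of this delay, $\Pi S$ satisfies (N1), and
\begin{equation}\label{Pi}
\|\Pi u\|_\Lambda\le\|u\|_\Lambda\qquad\text{for all }\Lambda\ge0.
\end{equation}
Moreover, $\Pi_n\to1$ strongly. Hence $\Pi_nK\Pi_n^*\to K$ in $\cT$, and by compactness
\[
\varepsilon_n:=\sup\{\|u-\Pi_nu\|\mid\|u\|_\cV\le1\}\to0.
\]
Operators on $\cH_n$ are extended by zero to $\cH$. If $\Sigma$ is positive definite on $\cH_n$, we write $p_\Sigma$ for the Lebesgue density of $\gamma_\Sigma$ on $\cH_n$.

Let $\kappa\in(0,1]$, let $A$ be positive definite on $\cH_n$, and let $\zeta_1,\dots,\zeta_N$ be independent with law $\gamma_A$, and independent of $\xi$ and $\bJ$. The approximating network is
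\begin{equation}\label{approx}
h'=\sqrt\kappa\,\bJ\,\Pi S(\xi,h')+\zeta.
\end{equation}
Let $Z_N'=(\mu_N',K_N')$ be defined from $(\xi,h')$ as $Z_N$ is defined from $(\xi,h)$.

\begin{lemma}\label{l-approx}
Assume {\rm(N1)} and {\rm(N2)}.
\begin{enumerate}[\rm(1)]
\item For any $\eta,\ell>0$ there is $\tau>0$ such that, if $n^{-1}$, $1-\kappa$ and $\tr A$ do not exceed $\tau$, then
\[
\PP\bigl(\dist(Z_N,Z_N')\ge\eta\bigr)\le2\e^{-\ell N}\qquad\text{for all }N.
\]
\item Put $\Sigma(K)=\kappa\Pi K\Pi^*+A$. The law of $(\xi_j,h_j')_{j\le N}$ is
\begin{equation}\label{density}
\prod_{j=1}^Np_{\Sigma(K_N')}(h_j')\,\pi(\dd\xi_j)\,\dd h_j'.
\end{equation}
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}

\Part1 Choose $R$ with $\PP(\cG_R^c)\le\e^{-\ell N}$. With $S'=\sqrt\kappa\,\Pi S$, the vector $h'$ is the fixed point for $r'=\zeta$, and $h$ is the fixed point for $r=\bJ(1-\sqrt\kappa\,\Pi)\sigma$. By~\eqref{stab} and~\eqref{apriori}, on $\cG_R$,
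\[
[h-h']\le C_R'\bigl([\zeta]+\varepsilon_n+1-\sqrt\kappa\bigr).
\]
The distance between $\mu_N$ and $\mu_N'$ is at most $[h-h']$. With $\sigma'=S(\xi,h')$, we also have
\begin{equation}\label{Kdiff}
\|K_N-K_N'\|_1\le[\sigma-\sigma']\bigl(2[\sigma]+[\sigma-\sigma']\bigr),\qquad[\sigma-\sigma']\le LT[h-h'].
\end{equation}
Finally, Lemma~\ref{l-aux}~(2) gives $\PP([\zeta]^2>\delta)\le\e^{N(1/2-\delta/4\tau)}$. Choose $\delta$, and then $\tau$, small enough.

\Part2 Fix $\xi$ and $\bJ$. By (N1), the value of $\Pi S(\xi,h')$ on $[t_k,t_{k+1})$ depends only on the values of $h'$ on the earlier intervals. The map $h'\mapsto\zeta$ defined by~\eqref{approx} is therefore triangular, with the identity on the diagonal. By Fubini's theorem it is a bijection of $\cH_n^N$ preserving Lebesgue measure. So the conditional density of $h'$ is
\[
\prod_jp_A\Bigl(h_j'-\sqrt{\kappa/N}\,\textstyle\sum_iJ_{ji}\Pi S(\xi_i,h_i')\Bigr).
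\]
We now integrate over $\bJ$ at a fixed value of $h'$. The $N$ vectors subtracted from the $h_j'$ are independent, centered and Gaussian, with covariance $\kappa\Pi K_N'\Pi^*$. This gives~\eqref{density}.\qed

\subsection{Proof of Theorem~\ref{t-main}}

\Part1 Fix $z=(\mu,K)$, and let $U_\eta$ be the open ball of radius $\eta$ around $z$. We shall prove that
\begin{equation}\label{local}
\inf_{\eta>0}\limsup_{N\to\infty}\frac1N\log\PP(Z_N\in U_\eta)\le-I(z)\le\inf_{\eta>0}\liminf_{N\to\infty}\frac1N\log\PP(Z_N\in U_\eta).
\end{equation}
These local estimates imply the weak LDP with rate function $I$~\cite[Theorem~4.1.11]{DZ}. In view of the exponential tightness in Proposition~\ref{p-basic}~(2), the full LDP then holds and $I$ is good~\cite[Lemma~1.2.18]{DZ}.

\Step{Step 1: Upper bound} Let $y<I(z)$. Choose $\psi$, $\lambda\in\cD_K$ and $\varepsilon>0$ such that the continuous function $f(\mu',K')=\mu'(\psi)+\tr(\lambda K')$ satisfies
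\[
f(z)-e_K(\psi,\lambda)>y+3\varepsilon.
\]
By convexity, $e_K(s\psi,s\lambda)\le s\,e_K(\psi,\lambda)$ for $s\in(0,1)$. Multiplying $(\psi,\lambda)$ by $s$ close to $1$, we may thus assume that $p\lambda\in\cD_K$ for some $p>1$. By Lemma~\ref{l-aux}~(3), there is $\eta>0$ such that $f>f(z)-\varepsilon$ on $U_{2\eta}$ and
\begin{equation}\label{usc}
e_\Sigma(\psi,\lambda)<e_K(\psi,\lambda)+\varepsilon\qquad\text{if }\|\Sigma-K\|_1\le5\eta.
\end{equation}
Take $\tau$ from Lemma~\ref{l-approx}~(1) with $\ell=|y|+1$. Choose $\kappa=1$, $n\ge1/\tau$ with $\|\Pi K\Pi^*-K\|_1\le\eta$, and $A$ with $\tr A\le\min(\tau,\eta)$.

The operators $\Sigma(K')$, where $K'\in\cT_+$ and $\|K'-K\|_1\le2\eta$, form a bounded set of matrices on $\cH_n$, all of them $\ge A$. Given $t\in(0,1)$, we can find $\Sigma_1,\dots,\Sigma_m$ in this set such that each of its elements $\Sigma$ satisfies $(1-t)\Sigma_i\le\Sigma\le(1+t)\Sigma_i$ for some $i$. In that case
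\[
p_\Sigma\le\Bigl(\frac{1+t}{1-t}\Bigr)^{nd/2}p_{(1+t)\Sigma_i}.
\]
Choose $t$ so small that the prefactor is at most $\e^\varepsilon$ and $\|(1+t)\Sigma_i-K\|_1\le5\eta$ for all $i$. Using~\eqref{density}, Chebyshev's inequality and~\eqref{usc}, we obtain
\begin{align*}
\PP(Z_N'\in U_{2\eta})&\le\e^{\varepsilon N}\sum_{i=1}^mQ_{(1+t)\Sigma_i}^{\otimes N}\bigl(f(Z_N')>f(z)-\varepsilon\bigr)\\
&\le m\,\e^{N(3\varepsilon-f(z)+e_K(\psi,\lambda))}\le m\,\e^{-yN}.
\end{align*}
Hence $\PP(Z_N\in U_\eta)\le m\,\e^{-yN}+2\e^{-\ell N}$. As $m$ does not depend on $N$, the first inequality in~\eqref{local} follows.

\Step{Step 2: A trial measure} Assume that $I(z)<\infty$ and fix $\eta>0$. Take $\tau$ from Lemma~\ref{l-approx}~(1) with $\ell=I(z)+2$. Fix $\kappa\in(0,1)$ such that $1-\kappa\le\tau$ and $(1-\kappa)\tr K<\tau$, and define $\Lambda>0$ by
\begin{equation}\label{Lambda}
L^2/\Lambda^2=(1-\kappa)/2.
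\end{equation}
These parameters will not change. Let $\varepsilon\in(0,1)$. By Proposition~\ref{p-I}~(3), there is $\rho\in\cP(\Omega)$ such that
\[
\Ent(\rho|Q_K)\le I(z)+\varepsilon,\qquad\dist\bigl((\rho,K_\rho),z\bigr)\le\varepsilon.
\]
Since $\rho(\|h\|^2)<\infty$, we can choose $n\ge1/\tau$ with $\rho(\|h-\Pi h\|^2)\le\varepsilon$.

Let $(\xi,h)$ have law $\rho$. For an operator $A_0\ge0$ on $\cH_n$, let $\zeta_0$ be an independent vector with law $\gamma_{A_0}$, and put
\[
\tilde h=\Pi h+\zeta_0,\qquad\chi=S(\xi,\tilde h)-S(\xi,h),\qquad D(A_0)=\E(\chi\otimes\chi).
\]
Let $\tilde\rho$ be the law of $(\xi,\tilde h)$. The same operation takes $Q_K$ to $Q_{\tilde\Sigma}$, where $\tilde\Sigma=\Pi K\Pi^*+A_0$. Relative entropy decreases under Markov kernels, so
\begin{equation}\label{data}
\Ent(\tilde\rho|Q_{\tilde\Sigma})\le I(z)+\varepsilon.
\end{equation}
We want $\tilde\rho$ to be exactly self-consistent for an approximating network, in the sense that $\Sigma(K_{\tilde\rho})=\tilde\Sigma$. This forces the choice
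\begin{equation}\label{A}
A=\Pi(K-\kappa K_{\tilde\rho})\Pi^*+A_0.
\end{equation}
The problem is to find $A_0$ for which $A$ is both positive definite and small.

\Step{Step 3: The fixed point} Let $1_n$ be the identity of $\cH_n$, and consider the map
\[
\Psi(A_0)=\Pi\Bigl(|K_\rho-K|+\frac{D(A_0)}{1-\kappa}\Bigr)\Pi^*+\frac\varepsilon{nd}\,1_n.
\]
It is continuous, as one sees by writing $\zeta_0=A_0^{1/2}g$ and using Lemma~\ref{l-aux}~(1). For $X\in\cT_+$ put $\tr_\Lambda X=\int\|u\|_\Lambda^2\gamma_X(\dd u)$. This is linear in $X$, and $\e^{-2\Lambda T}\tr X\le\tr_\Lambda X\le\tr X$. By~\eqref{Pi}, Lemma~\ref{l-aux}~(1) and~\eqref{Lambda},
\[
\tr_\Lambda\bigl(\Pi D(A_0)\Pi^*\bigr)=\E\|\Pi\chi\|_\Lambda^2\le\frac{1-\kappa}2\,\E\|\tilde h-h\|_\Lambda^2\le\frac{1-\kappa}2\bigl(\varepsilon+\tr_\Lambda A_0\bigr).
\]
Therefore $\tr_\Lambda\Psi(A_0)\le3\varepsilon+\frac12\tr_\Lambda A_0$. So $\Psi$ preserves the compact convex set of operators $A_0\ge0$ on $\cH_n$ with $\tr_\Lambda A_0\le6\varepsilon$. By Brouwer's theorem it has a fixed point there, which we take as $A_0$.

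The inequality $\kappa(a+a')^2\le a^2+(1-\kappa)^{-1}a'^2$, applied to $a=(u,S(\xi,h))$ and $a'=(u,\chi)$, gives
\[
\kappa K_{\tilde\rho}\le K_\rho+\frac{D(A_0)}{1-\kappa}.
\]
Substituting this and $A_0=\Psi(A_0)$ in~\eqref{A}, we find
\[
A\ge\Pi\bigl(K-K_\rho+|K_\rho-K|\bigr)\Pi^*+\frac\varepsilon{nd}1_n\ge\frac\varepsilon{nd}1_n.
\]
Thus $A$ is positive definite on $\cH_n$.

Now let $\varepsilon\to0$. Since $\Lambda$ is fixed, $\tr A_0\le6\varepsilon\,\e^{2\Lambda T}\to0$, and so $\E\|\tilde h-h\|^2\to0$. As in~\eqref{Kdiff}, it follows that $(\tilde\rho,K_{\tilde\rho})\to z$. Consequently,
\[
\tr A\le\|K-\kappa K_{\tilde\rho}\|_1+\tr A_0\to(1-\kappa)\tr K<\tau.
\]
For all small $\varepsilon$ we therefore have $(\tilde\rho,K_{\tilde\rho})\in U_\eta$ and $\tr A\le\tau$.

\Step{Step 4: Lower bound} Consider the network~\eqref{approx} with these $n$, $\kappa$ and $A$. By~\eqref{density}, its law has density
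\[
Y_N=\prod_j\frac{p_{\Sigma(K_N')}(h_j')}{p_{\tilde\Sigma}(h_j')}
\]
with respect to $Q_{\tilde\Sigma}^{\otimes N}$. Under $\tilde\rho^{\otimes N}$, the law of large numbers shows that, in probability, $Z_N'\to(\tilde\rho,K_{\tilde\rho})$, that $[h']$ converges to a finite limit, and that
\[
\frac1N\sum_j\log\frac{\dd\tilde\rho}{\dd Q_{\tilde\Sigma}}(\xi_j,h_j')\to\Ent(\tilde\rho|Q_{\tilde\Sigma}).
\]
By~\eqref{A}, $\Sigma(K_N')$ converges to the positive definite matrix $\tilde\Sigma$, so $N^{-1}\log Y_N\to0$ in probability. Restrict to the event on which all these quantities are close to their limits, and change the measure to $\tilde\rho^{\otimes N}$. With~\eqref{data}, this gives
\[
\liminf_{N\to\infty}\frac1N\log\PP(Z_N'\in U_\eta)\ge-I(z)-\varepsilon.
\]
By Lemma~\ref{l-approx}~(1), $\PP(Z_N\in U_{2\eta})\ge\PP(Z_N'\in U_\eta)-2\e^{-\ell N}$, and $\ell>I(z)+\varepsilon$. As $\varepsilon$ is arbitrarily small and $\eta$ is arbitrary, \eqref{local} is proved.

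\Part2 By the contraction principle, $K_N$ satisfies the LDP with the good rate function $\inf_\mu I(\mu,K)$. Taking $\psi=0$ in~\eqref{defI} shows that this is at least $I^\circ(K)$.

Conversely, suppose that $I^\circ(K)<\infty$. Apply the argument for Proposition~\ref{p-I}~(3) to the convex function $K'\mapsto\inf\{\Ent(\rho|Q_K)\mid K_\rho=K'\}$. It gives $\rho_m$ with $K_{\rho_m}\to K$ and $\Ent(\rho_m|Q_K)\to I^\circ(K)$. The entropies being bounded, a subsequence of $\rho_m$ converges to some $\mu$. Passing to the limit in
\[
\rho_m(\psi)+\tr(\lambda K_{\rho_m})-e_K(\psi,\lambda)\le\Ent(\rho_m|Q_K),
\]
we get $I(\mu,K)\le I^\circ(K)$.

\Part3 A good rate function has a zero. By Proposition~\ref{p-I}, $I(\mu,K)=0$ if and only if $\mu=Q_K$ and $K=K_{Q_K}$. Let $K$ and $K'$ be two solutions, and let $W$ be the infimum of $\E\|h-h'\|_{2L}^2$ over all couplings of $\gamma_K$ and $\gamma_{K'}$. Given a coupling, independent of $\xi$, consider the centered Gaussian pair with the same second moments as $(S(\xi,h),S(\xi,h'))$. It is again a coupling of $\gamma_K$ and $\gamma_{K'}$. Lemma~\ref{l-aux}~(1) then gives $W\le W/4$. Hence $W=0$ and $K=K'$.\qed

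\subsection{Proof of Theorem~\ref{t-net}}

\Part1 The map $\Phi$ is continuous. If $\mu$ has image $\nu$, then $K_\mu=K_\nu$ and $\Ent(\mu|Q_K)\ge\Ent(\nu|P_K)$, with equality when $\dd\mu/\dd Q_K=(\dd\nu/\dd P_K)\circ\Phi$. The claim follows from Theorem~\ref{t-main}~(1), Eq.~\eqref{split} and the contraction principle. Since $I$ is good, the infimum in~\eqref{Hintro} is attained whenever it is finite.

\Part2 For each $\varepsilon>0$ we have $\|S\|^2\le\varepsilon\|x\|_\infty^2+C_\varepsilon$, and $\|x\|_\infty^2$ has an exponential moment under $Q_K$. Hence $\cD_K=\cB$, and $C_K(\Delta)=\infty$ for $\Delta\ne0$.

\Part3 The map $y\mapsto S(ry)/r$ is the output for the coefficients $b(r\,\cdot)/r$ and $\varphi(r\,\cdot)/r$. By Gronwall's lemma, these maps are Lipschitz on the Banach space $\Omega$ uniformly in $r$, and they converge to $y\mapsto s_y$ as $r\to\infty$. The convergence is then uniform on compact sets, and the limit is positively homogeneous. The ball $\mathbb B_K$ is compact in $\Omega$. Put
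\[
q(\lambda)=\max_{y\in\mathbb B_K}(s_y,\lambda s_y)\ge0.
\]
We claim that
\begin{equation}\label{domain}
\{q<\tfrac12\}\subset\cD_K\subset\{q\le\tfrac12\}.
\end{equation}

Let $\lambda\in\cD_K$ and $y\in\mathbb B_K$. The translate of $Q_K$ by $ry$ has relative entropy $\frac12r^2\|y\|_K^2$, and under it $S/r\to s_y$ in mean square. Inserting it in~\eqref{gibbs} and dividing by $r^2$, we get
\begin{equation}\label{shift}
(s_y,\lambda s_y)\le\tfrac12\|y\|_K^2.
\end{equation}
This proves the second inclusion.

For the first, let $q(\lambda)<q'<\frac12$. On the compact set $q'^{-1/2}\mathbb B_K$ we have $(s_y,\lambda s_y)<1$. Hence this set has an open neighborhood $O$ such that $(S(ry),\lambda S(ry))<r^2$ for all $y\in O$ and all large $r$. If $\omega$ has law $Q_K$, then $\omega/r$ satisfies the LDP with speed $r^2$ and rate function $\frac12\|\cdot\|_K^2$~\cite[Section~3.4]{DS}. Therefore
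\[
\limsup_{r\to\infty}r^{-2}\log Q_K\bigl((S,\lambda S)\ge r^2\bigr)\le-\frac1{2q'}<-1,
\]
so that $\lambda\in\cD_K$.

By~\eqref{shift}, every measure $\mathfrak m$ admissible in~\eqref{profiles} satisfies $C_K(\Delta)\le\frac12\int\|y\|_K^2\,\dd\mathfrak m$. Conversely, suppose that $a=C_K(\Delta)$ is finite. If $a=0$, then $\Delta=0$. Otherwise, \eqref{domain} and scaling give $\tr(\lambda\Delta)\le2a\,q(\lambda)$ for all $\lambda\in\cB$. By the Hahn--Banach theorem, $\Delta/2a$ belongs to the closed convex hull of the compact set $\{s_y\otimes s_y\mid y\in\mathbb B_K\}$. It is therefore the barycenter of a probability measure on $\mathbb B_K$. Multiplying that measure by $2a$ gives an admissible $\mathfrak m$ of cost at most $a$.\qed

\subsection{Proof of Theorem~\ref{t-white}}

Let $B(t)=x(t)-x(0)-\int_0^tb(x(s))\dd s$, and let $P^{(a)}$ be the law of the neuron in a deterministic field $a\in\cH$. Under $P_0=P^{(0)}$, the process $B$ is a Brownian motion. Let $k_i$ and $u_i$ be the eigenvalues and eigenvectors of $K$. Integrating the Cameron--Martin density of $P^{(a)}$ against $\gamma_K(\dd a)$ gives
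\[
\log\frac{\dd P_K}{\dd P_0}=-\frac12\log\det(1+K)+\frac12\sum_i\frac{k_i}{1+k_i}\Bigl(\int u_i\,\dd B\Bigr)^2.
\]
Suppose that $\delta=\Ent(\nu|P_K)<\infty$ for some $K$. Under $P_K$, the integral $\int u\,\dd B$ is a centered Gaussian variable of variance $(u,(1+K)u)$. Applying~\eqref{gibbs} to multiples of its square, we see that the ratio $\varrho$ of its second moments under $\nu$ and $P_K$ satisfies
\begin{equation}\label{ratio}
\varrho-1-\log\varrho\le2\delta.
\end{equation}
In particular, $(u,M_\nu u)=\nu\bigl((\int u\,\dd B)^2\bigr)$ defines a bounded operator $M_\nu$. For every $K'\in\cT_+$ we then have
\begin{equation}\label{entK}
\Ent(\nu|P_{K'})=\Ent(\nu|P_0)+\tfrac12\log\det(1+K')-\tfrac12\tr\bigl(K'(1+K')^{-1}M_\nu\bigr),
\end{equation}
and all terms are finite.

\Part1 Let $H(\nu)\le\delta\le1$, let $K$ attain the infimum in~\eqref{Hintro}, and put $\Delta=K-K_\nu\ge0$. Since $\{I\le1\}$ is compact, $\tr K$ is bounded by a constant. By Proposition~\ref{p-I}~(1) and~\eqref{ratio}, there are $c,C>0$, independent of $\nu$, such that
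\[
c\|\Delta\|_1\le C_K(\Delta)\le\delta,\qquad\|M_\nu-1-K\|\le C\sqrt\delta.
\]
Along the segment $K'=K-s\Delta$, $0\le s\le1$, the derivative of~\eqref{entK} in $s$ is
\[
-\tfrac12\tr\bigl(\Delta(1+K')^{-1}(1+K'-M_\nu)(1+K')^{-1}\bigr).
\]
Its modulus is at most $(C\sqrt\delta+\delta/c)\|\Delta\|_1$. For small $\delta$, this does not exceed $c\|\Delta\|_1$, and then
\[
H_0(\nu)\le\Ent(\nu|P_K)+c\|\Delta\|_1\le H(\nu).
\]

\Part2 By the assumption and the Arzel\`a--Ascoli theorem, there is a sequence $r\to\infty$ along which $b(r\,\cdot)/r$ and $\varphi(r\,\cdot)/r$ converge locally uniformly to Lipschitz functions $b_\infty$ and $\varphi_\infty$, both vanishing at $0$, with $\varphi_\infty\not\equiv0$. All limits in $r$ are taken along this sequence. For $a\in\cH$, put $s_a=\beta\varphi_\infty(x^a)$, where $\dot x^a=b_\infty(x^a)+a$ and $x^a(0)=0$.

Under $Q_K$, translate $w$ by $r\int_0^{\cdot}a$. This has relative entropy $\frac12r^2\|a\|^2$, and $S/r\to s_a$ in mean square. As in~\eqref{shift}, we conclude that
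\begin{equation}\label{Ca}
C_K(s_a\otimes s_a)\le\tfrac12\|a\|^2\qquad\text{for all }K.
\end{equation}
Any smooth path starting at $0$ is of the form $x^a$, so we can fix $a$ with $v:=s_a\ne0$. Since $|s_v(t)|\le C\int_0^t|v|$, Gronwall's lemma shows that $v$ is not a multiple of $s_v$. Hence its component $v^\perp$ orthogonal to $s_v$ is non-zero.

For $m\ge1$ and $r>m$, consider
\[
\nu_r=(1-p)P_0+pP^{(rv)},\qquad p=m^2/r^2.
\]
Then $M_{\nu_r}=1+m^2v\otimes v$ and, in trace norm,
\[
K_{\nu_r}\to K^{(m)}:=K_{P_0}+m^2s_v\otimes s_v.
\]
The relative entropy of a mixture differs from the average of the relative entropies by at most the Shannon entropy of the weights. Thus $\Ent(\nu_r|P_0)\to\frac12m^2\|v\|^2$. By~\eqref{entK}, uniformly in $K$,
\begin{equation}\label{entr}
\Ent(\nu_r|P_K)=\frac{m^2}2\bigl(v,(1+K)^{-1}v\bigr)+\frac12\log\det(1+K)-\frac12\tr\bigl(K(1+K)^{-1}\bigr)+o(1).
\end{equation}

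First take $K=K_{\nu_r}$. The second term in~\eqref{entr} dominates the third. Moreover, $(v,X^{-1}v)=\sup_u\bigl(2(u,v)-(u,Xu)\bigr)$ for $X\ge1$, and we may restrict $u$ to multiples of $v^\perp$. This gives
\[
\liminf_{r\to\infty}H_0(\nu_r)\ge\frac{m^2}2\bigl(v,(1+K^{(m)})^{-1}v\bigr)\ge\frac{m^2\|v^\perp\|^2}{2(1+\|K_{P_0}\|)}.
\]
Next take $K=K_{\nu_r}+m\,v\otimes v$ in~\eqref{Hintro}. Then $(v,(1+K)^{-1}v)\le1/m$, and~\eqref{Ca} gives $C_K(K-K_{\nu_r})\le\frac12m\|a\|^2$. Since $\log\det(1+\cdot)$ is subadditive on $\cT_+$, we obtain from~\eqref{entr}
\[
\limsup_{r\to\infty}H(\nu_r)\le\frac m2\bigl(1+\|a\|^2\bigr)+\frac12\Bigl(\tr K_{P_0}+\log(1+m^2\|s_v\|^2)+\log(1+m\|v\|^2)\Bigr).
\]
The lower bound on $H_0$ is quadratic in $m$, and the upper bound on $H$ is linear. So $H_0-H$ is unbounded. The last assertion follows from this and Theorem~\ref{t-net}~(2).\qed

\end{document}
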